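# A Short Proof of the Efficient PTAS for Two-Strategy Anonymous Games

Claude

*Autonomous unpublished manuscript*

**Abstract**

Daskalakis (2008) showed that an $\epsilon$-Nash equilibrium of a two-strategy anonymous game with $n$ players can be found in time $\mathrm{poly}(n)\cdot(1/\epsilon)^{O(1/\epsilon^2)}$. His algorithm rests on a structure theorem for sums of independent indicators, proved with several results from Stein's method. We give a short, elementary proof of both theorems. We change the expectations of the indicators one, two or three at a time, and track the effect on the generating function of their sum by an exact identity. No Poisson, Normal or Binomial approximation theorem is used. The same argument lowers the exponent in the running time to $O(1/\epsilon)$.

## 1 Introduction

Finding a Nash equilibrium is PPAD-complete [5, 7], so it is natural to look for classes of games in which equilibria can be approximated to any desired accuracy. One such class consists of the *anonymous* games with a fixed number of strategies, where a player cares how many of her opponents use each strategy, but not which ones.

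For two strategies, Daskalakis and Papadimitriou [8] gave an approximation scheme with running time $n^{O(1/\epsilon^2)}$. Daskalakis [6] then removed $\epsilon$ from the exponent of $n$. He proved that, for every integer $k\ge1$, there is an $O(1/k)$-Nash equilibrium in which

(a) either fewer than $k^3$ players mix, each with a probability that is a multiple of $1/k^2$;

(b) or the players who mix share a single probability, which is a multiple of $1/(kn)$.

Up to a permutation of the players there are few such profiles, and they can all be tested.

The work lies in showing that every sum of independent indicators is close in total variation distance to a sum of form (a) or (b). The proof in [6] combines Poisson approximation, the rounding theorem of [8], translated Poisson approximation [20], and a comparison of translated Poisson distributions [3]. The later treatment in [10] follows the same plan and uses the Stein-method bounds of Barbour and Hall [2], Ehm [13] and Röllin [20]. There are also faster schemes, whose dependence on $\epsilon$ is $(1/\epsilon)^{O(\log^2(1/\epsilon))}$ [9] and $(1/\epsilon)^{O(\log(1/\epsilon))}$ [11]. They need moment-matching theorems, proved by Krawtchouk expansions or Fourier analysis, and a dynamic program over moments. For exponentially small $\epsilon$, the problem is PPAD-complete [16].

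This paper proves the structure theorem and the algorithmic theorem of [6] from first principles. The only outside results we need are Nash's existence theorem [18] and a polynomial-time algorithm for bipartite matching. Our aim is simplicity: our running time improves on [6], but not on [9, 11].

**Overview of Techniques:** Let $\sigma^2$ be the variance of the sum. Suppose we change $r\le3$ of the expectations while keeping their first $r-1$ elementary symmetric functions fixed. Only their product changes, say by $\gamma$. The distribution of the sum then changes by exactly $\gamma$ times an $r$-th difference of the distribution of the remaining indicators, and this has size $O(|\gamma|/\sigma^r)$. The product also controls the $r$-th power sum of the expectations. So if we always move that power sum in the same direction, the errors telescope, however many moves we make.

- If $\sigma<k/2$, we push *pairs* apart until they reach multiples of $1/k$. The sum of squares grows by at most $\sigma^2/k$, so the error is $O(1/k)$. This gives (a).
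- If $\sigma\ge k/2$, we move *triples* so as to increase the sum of cubes. It can grow by at most $\sigma^2$, so the error is $O(1/\sigma)$. When no move remains, all the fractional expectations but one are equal. This gives (b).

Several ingredients are borrowed. The passage from the structure theorem to the algorithm is that of [6], with a matching in place of a flow. Rounding to a grid while preserving the mean comes from [8], and doing so in pairs is as in pipage rounding [1]. Extremal arguments that perturb a few Bernoulli parameters go back to Hoeffding [14]. Our step with a cubic is the three-variable case of the degree principle for symmetric polynomials (see [19]). The closest use of such a principle is by Diakonikolas, Kane and Stewart [12], who reduce the number of distinct parameters to $O(\log(1/\epsilon))$ by matching many moments. Expansions in finite differences appear in [21]. The smoothness estimate of Lemma 4.1 is of a standard kind (see [4, 17], and [15] for a recent use of the first-order case), and we include its proof. What we add is the charging of each move to a monotone power sum, which replaces all the approximation theorems above.

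## 2 Definitions and Notation

The players are $[n]=\{1,\dots,n\}$ and the strategies are $1$ and $2$. Player $i$ receives $u^i_s(m)\in[0,1]$ if she plays $s$ and exactly $m$ opponents play $2$. Payoffs are given as binary fractions with $U$ bits.[^1] A *profile* is a vector $x\in[0,1]^n$, where $x_i$ is the probability that $i$ plays $2$. We call $x_i$ *fractional* if $0<x_i<1$.

A mixed strategy is an *$\epsilon$-best response* if each pure strategy in its support has expected payoff within $\epsilon$ of the best possible. A profile is an *$\epsilon$-Nash equilibrium* if every player uses an $\epsilon$-best response. This is the strong, well-supported notion used in [6].

Put $w=z-1$. For a profile $x$ and a set $A\subseteq[n]$, define

$$P_x^A=\prod_{i\notin A}(1+x_iw),\qquad P_x=P_x^{\emptyset},\qquad V(x)=\sum_i x_i(1-x_i).$$

As a polynomial in $z$, $P_x^A$ is the generating function of the sum of independent indicators with expectations $x_i$, $i\notin A$. The variance of the full sum is $V(x)$.

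Let $\|F\|$ be the sum of the absolute values of the coefficients of $F$ as a polynomial in $z$. Then

$$\|FG\|\le\|F\|\,\|G\|,\qquad \|P_x^A\|=1,\qquad \|w\|=2.$$

The total variation distance between the sums with generating functions $P_x^A$ and $P_y^A$ is $\frac12\|P_x^A-P_y^A\|$.

[^1]: Other rational payoffs can first be truncated to $O(\log(1/\epsilon))$ bits by long division. This affects only constants.

## 3 Statement of Results

### 3.1 A Probabilistic Lemma

The following statement contains Theorem 3.1 of [6]. It is proved in Sections 4–6.

**Theorem 3.1** *For every $p\in[0,1]^n$ and every integer $k\ge1$, there is $q\in[0,1]^n$ with the following properties.*

1. *$\frac12\|P_p^J-P_q^J\|\le35/k$ for every $J\subseteq[n]$ with $|J|\le1$. That is, the two sums of indicators are within $35/k$ in total variation distance, and remain so when any one index is left out.*
2. *$q_i=p_i$ whenever $p_i\in\{0,1\}$.*
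3. *One of the following holds:*

   (a) *$q$ has fewer than $k^3$ fractional coordinates, which are multiples of $1/k^2$ and take fewer than $2k$ distinct values;*

   (b) *all fractional coordinates of $q$ equal the same multiple of $1/(kn)$.*

### 3.2 Efficient PTAS

The next statement contains the main result of [6], Theorem 3.2 there, in which the exponent is $O(1/\epsilon^2)$.

**Theorem 3.2** *For every $0<\epsilon<1$, an $\epsilon$-Nash equilibrium of an $n$-player two-strategy anonymous game can be computed in time*
$$\mathrm{poly}(n)\cdot U\cdot(1/\epsilon)^{O(1/\epsilon)}.$$
*The equilibrium has form 3(a) or 3(b) of Theorem 3.1, with $k=\lceil70/\epsilon\rceil$.*

*Proof of Theorem 3.2:* Decreasing $\epsilon$ if necessary, assume $\epsilon=70/k$. Let $p$ be a Nash equilibrium and let $q$ be given by Theorem 3.1. Payoffs lie in $[0,1]$, so by Property 1 with $J=\{i\}$, the expected payoff of each pure strategy of player $i$ changes by at most $\epsilon/2$ when her opponents switch from $p$ to $q$. By Property 2, any strategy in the support of $q_i$ is in the support of $p_i$. It is therefore a best response against $p$, and an $\epsilon$-best response against $q$. So $q$ is an $\epsilon$-Nash equilibrium.

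We enumerate the possibilities for the *multiset* $\{\theta_1,\dots,\theta_n\}$ of coordinates of $q$. In form (a), it is determined by the number of ones and a list of $2k$ pairs (value, multiplicity). This gives at most $(n+1)(k^2\cdot k^3)^{2k}$ candidates. In form (b), it is determined by the number of ones, the common value and its multiplicity. This gives at most $(n+1)^2(kn+1)$ candidates.

For each candidate, form a bipartite graph between players and indices $\ell\in[n]$. Join player $i$ to $\ell$ if $\theta_\ell$ is an $\epsilon$-best response for her when her opponents use the strategies $\theta_m$, $m\ne\ell$. By anonymity, it does not matter which opponent uses which. The perfect matchings of this graph are exactly the assignments of the $\theta_\ell$ to the players that form an $\epsilon$-Nash equilibrium. Hence some candidate has a perfect matching, and we output the resulting profile.

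Testing an edge requires the inner products of the two payoff vectors of player $i$ with the coefficients of $P_\theta^{\{\ell\}}$. These coefficients have a common denominator with $O(n\log(kn))$ bits, and are found by multiplying out the product. Each candidate thus takes time $\mathrm{poly}(n,\log k)\cdot U$, and the total is $\mathrm{poly}(n)\cdot U\cdot k^{O(k)}$. ∎

## 4 Tools for the Proof of Theorem 3.1

We need one inequality and one identity.

**Lemma 4.1** *If $V(x)=\sigma^2$ with $\sigma>0$, and $|A|\le3$, then*
$$\|w^rP_x^A\|\le(4/\sigma)^r\qquad\text{for } r=1,2,3.$$

*Proof:* We first show that, for a vector $y$ of probabilities of any length,

$$\|wP_y\|^2\le\frac{4}{V(y)+1/2}.\tag{1}$$

Let $t_i=2\min(y_i,1-y_i)\ge2y_i(1-y_i)$. An indicator with expectation $y_i$ can be generated by tossing a fair coin with probability $t_i$, and otherwise returning the integer nearest to $y_i$. Condition on the set of indices that toss a coin, and let $N$ be its size. The generating function of the sum is then a power of $z$ times $((1+z)/2)^N$. Binomial coefficients first rise and then fall, so its product with $w$ has norm $2\binom{N}{\lfloor N/2\rfloor}2^{-N}\le2/\sqrt{N+1}$. By the triangle and Cauchy–Schwarz inequalities,

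$$\frac{\|wP_y\|^2}{4}\le\mathbb E\,\frac1{N+1}=\int_0^1\mathbb E\,(1-u)^N\,du=\int_0^1\prod_i(1-t_iu)\,du\le\int_0^1e^{-2V(y)u}\,du.$$

The last integral is at most $1/\max(1,2V(y))\le1/(V(y)+1/2)$, which proves (1).

Now deal the coordinates of $x$ outside $A$ into three groups, always adding to a group of least variance. Each coordinate contributes at most $1/4$, so the variances of the groups differ by at most $1/4$, and their sum is at least $\sigma^2-3/4$. Each is therefore at least $\sigma^2/3-1/2$. By (1), $P_x^A=G_1G_2G_3$ with $\|G_s\|=1$ and $\|wG_s\|\le2\sqrt3/\sigma\le4/\sigma$. Attach one factor $w$ to each of $G_1,\dots,G_r$. ∎

**Lemma 4.2** *Let $y$ be obtained from $x$ by changing the coordinates in a set $A$ of size $r$. Suppose that their elementary symmetric functions of degree less than $r$ stay the same, and that their product changes by $\gamma$. Then, for every $J$ disjoint from $A$,*
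$$P_y^J-P_x^J=\gamma\,w^rP_x^{A\cup J}.$$

*Proof:* The polynomials $\prod_{i\in A}(1+y_iw)$ and $\prod_{i\in A}(1+x_iw)$ differ only in the coefficient of $w^r$. ∎

For $r=1$, the two lemmas give the following. If $y$ is obtained from $x$ by changing one coordinate by $\eta$, and $|J|\le1$, then

$$\|P_y^J-P_x^J\|\le|\eta|\cdot\min\Big(2,\ 4/\sqrt{V(x)}\Big).\tag{2}$$

We turn to Theorem 3.1. If $k=1$ or $V(p)=0$, take $q_i=\lfloor p_i\rfloor$. From now on let $k\ge2$ and $\sigma=\sqrt{V(p)}>0$. The constructions below only ever change fractional coordinates, so Property 2 is automatic.

## 5 Details of the Case $\sigma<k/2$

Call the open intervals $(\ell/k,(\ell+1)/k)$, $0\le\ell<k$, *cells*. Start from $p$. While some cell contains at least two coordinates, pick two of them, a smallest one $a$ and a largest one $b$. Replace them by $a-\eta$ and $b+\eta$, increasing $\eta$ from zero until one of them reaches an endpoint of the cell.

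A coordinate at an endpoint never moves again, so the process ends. A moved coordinate that stays inside its cell has become the unique smallest or the unique largest there, and it keeps that role. So each coordinate travels in one direction only, by at most $1/k$ in total.

Let $x$ be the final vector. At most $k$ of its coordinates lie in cells. Round these down to multiples of $1/k^2$ to obtain $q$.

**The variance barely drops.** A move preserves $a+b$ and lowers $ab$ by $\gamma=\eta(b-a+\eta)>0$. It therefore lowers $V$ by $2\gamma$.

Let $h$ be the piecewise linear function that agrees with $t(1-t)$ at the multiples of $1/k$. If $t$ lies in a cell, at distances $u\le t$ and $v\le1-t$ from its left and right endpoints, then $u+v=1/k$ and

$$0\le t(1-t)-h(t)=uv=\frac1k\Big(\frac1u+\frac1v\Big)^{-1}\le\frac1k\Big(\frac1t+\frac1{1-t}\Big)^{-1}=\frac{t(1-t)}k.$$

Moves preserve the sum of $h$ over the coordinates, since $h$ is affine on the closure of each cell. Hence, throughout the process,

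$$V\ge\sum_ih(p_i)\ge(1-1/k)\,\sigma^2\ge\sigma^2/2.$$

In particular, the values of $\gamma$ over all moves add up to at most $\sigma^2/(2k)$.

**Property 1.** Fix $J$ with $|J|\le1$. We add up the changes in $P^J$, measured in norm.

- A move that avoids $J$ costs at most $32\gamma/\sigma^2$, by Lemmas 4.1 and 4.2 with $r=2$. These moves cost at most $16/k$ together.
- A move that involves the index in $J$ changes only one factor of $P^J$, and costs at most $2\eta$ by (2). That coordinate travels at most $1/k$, so these moves cost at most $2/k$ together.
- The final rounding costs at most $k\cdot2/k^2=2/k$, by (2).

Thus $\|P_p^J-P_q^J\|\le20/k$.

**Property 3(a).** A fractional coordinate of $x$ that is a multiple of $1/k$ contributes at least $1/(2k)$ to $V(x)\le\sigma^2<k^2/4$. There are therefore fewer than $k^3/2$ of these, and they take at most $k-1$ values. There are at most $k\le k^3/2$ other fractional coordinates. So $q$ has form (a).

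## 6 Details of the Case $\sigma\ge k/2$

Write $m_s(x)=\sum_ix_i^s$. Let $K$ be the set of $x\in[0,1]^n$ that agree with $p$ wherever $p_i\in\{0,1\}$ and satisfy

$$m_1(x)=m_1(p),\qquad m_2(x)=m_2(p),\qquad \|P_x-P_p\|\le\Big(\frac4\sigma\Big)^3\,\frac{m_3(x)-m_3(p)}3.\tag{3}$$

This set is compact and contains $p$. Choose $x\in K$ maximizing $m_3$, and note that $V(x)=m_1(x)-m_2(x)=\sigma^2$.

**Lemma 6.1** *After a largest one is set aside, the fractional coordinates of $x$ are all equal.*

*Proof:* Otherwise, three coordinates of $x$ have values $0<a<b\le c<1$. The cubic $f(t)=(t-a)(t-b)(t-c)$ is positive on $(a,b)$ and at $t=1$. For small $\gamma>0$, the cubic $f-\gamma$ therefore has two roots in $(a,b)$ and one in $(c,1)$. Replace $a,b,c$ by these roots, and call the new vector $y$.

The first two elementary symmetric functions $e_1,e_2$ of the triple are unchanged, and its product $e_3$ grows by $\gamma$. Its power sums are $e_1$, $e_1^2-2e_2$ and $e_1^3-3e_1e_2+3e_3$. So $m_1$ and $m_2$ are unchanged, and $m_3$ grows by $3\gamma$. By Lemmas 4.1 and 4.2 with $r=3$, we have $\|P_y-P_x\|\le\gamma(4/\sigma)^3$. The triangle inequality now shows that $y\in K$, which contradicts the choice of $x$. ∎

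Let $x'$ be $x$ with the coordinate that was set aside replaced by $0$. Round the common fractional value of $x'$, if there is one, down to a multiple of $1/(kn)$ to obtain $q$. Then $q$ has form (b).

It remains to check Property 1. Since $m_3(x)\le m_2(x)=m_2(p)$,

$$m_3(x)-m_3(p)\le\sum_ip_i^2(1-p_i)\le\sigma^2,$$

and (3) gives $\|P_x-P_p\|\le22/\sigma$. Fix $J$ with $|J|\le1$. Leaving out a coordinate is the same as setting it to $0$. So, by (2), each of

$$\|P_p^J-P_p\|,\qquad\|P_x-P_x^J\|,\qquad\|P_x^J-P_{x'}^J\|$$

is at most $4/\sigma$. Also by (2), $\|P_{x'}^J-P_q^J\|\le n\cdot2/(kn)=2/k$. Adding these bounds,

$$\|P_p^J-P_q^J\|\le\frac{34}\sigma+\frac2k\le\frac{70}k.$$

This completes the proof of Theorem 3.1. ∎
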